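\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Breaking the $2^n$ Barrier for Continuous Euclidean $k$-Means\\ in Logarithmic Dimension and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In continuous Euclidean $k$-means, $n$ points of $\mathbb{Q}^d$ must be divided into $k$ clusters so that the total squared distance to the cluster means is minimum. Aman, Karthik C.~S., and Punna [ESA 2024] raised the question of beating time $2^n$ for this problem in high dimensions. Tan [2026] did so for $d=(\log n)^{o(1)}$.

We give a deterministic exact algorithm that, for every $k$ and every $d\le\sqrt n/\log^2 n$, runs in time
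\[
O^*\bigl(2^{n^{1-c/d}}\bigr),
\]
where $c>0$ is an absolute constant. This is $O^*((2-\varepsilon)^n)$ whenever $d=O(\log n)$, and $O^*(2^{n-\Omega(n\log n/d)})$ for larger $d$. For $d=o(\log n)$ the time is subexponential and the space is polynomial.

The main ingredient is a property of optimal clusterings: seen from any viewpoint, almost every point of a small cluster makes a noticeably acute angle with its center. It confines dynamic programming to subsets that are correlated with a ball or a cone.
\end{abstract}

\section{Introduction}

An instance of continuous Euclidean $k$-means consists of a set $P\subseteq\mathbb{Q}^d$ of $n$ points and an integer $1\le k\le n$. We may place $k$ centers anywhere in $\R^d$, and each point pays its squared distance to the closest one. The goal is to minimize the total payment. Since the best center for a group of points is its mean, a solution is determined by a partition of $P$. The objective goes back to Lloyd's work on quantization~\cite{Lloyd} and is a standard formulation of clustering.

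The problem is NP-hard for $k=2$~\cite{Dasgupta} and also for $d=2$~\cite{MNV}. Two exact methods are classical. Inaba, Katoh, and Imai~\cite{IKI} list all Voronoi partitions in $n^{O(kd)}$ steps, which is of no help when $k$ is close to $n$. Dynamic programming over subsets takes $O^*(3^n)$ time and ignores the geometry.

Aman, Karthik C.~S., and Punna~\cite{AKP} take as their baseline the bound $2^n$ from fast subset convolution~\cite{BHKK}, and ask whether it can be beaten in high dimensions. They achieve $O^*(1.7297^n)$ for $k=2$ and integer coordinates of magnitude $2^{o(n)}$. If the centers must be input points, time $O^*(1.89^n)$ is possible for all $k$~\cite{FGIPS}. For the continuous problem with unrestricted $k$, Tan~\cite{Tan} recently obtained time $O^*(2^{o(n)})$ and polynomial space when $d=(\log n)^{o(1)}$, and asked about higher dimensions. That work is our starting point.

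The recently announced subexponential algorithms for $3$-SAT~\cite{Anthropic,OpenAI} do not directly settle the matter. They save a factor of about $\sqrt{\log n}$ in the exponent, whereas writing down a partition already takes about $n\log k$ bits. We know of no earlier algorithm that beats $2^n$ for all $k$ even when $d=\log n$. Logarithmic dimension is a natural test case: by the Johnson--Lindenstrauss lemma~\cite{JL}, every instance embeds in dimension $O(\log n/\delta^2)$ with all partition costs preserved up to a factor $1+\delta$.

We prove one bound that covers all dimensions up to almost $\sqrt n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ for which the following holds. Given a set $P\subseteq\mathbb{Q}^d$ of $n$ points with $d\le\sqrt n/\log^2 n$, and an integer $1\le k\le n$, an optimal continuous Euclidean $k$-means partition of $P$ can be computed deterministically in time
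\[
O^*\bigl(2^{n^{1-c/d}}\bigr).
\]
If $d\le c\log n$, polynomial space suffices.
\end{theorem}

Here $O^*$ hides a polynomial in the encoding length of the input, and the coordinates may have any precision. No constant is hidden in the exponent, so the theorem gives the following bounds for every $k$.
\begin{center}
\begin{tabular}{ll}
\hline
Dimension & Running time\\
\hline
$d=o(\log n)$ & $O^*(2^{o(n)})$, in polynomial space\\
$d\le C\log n$, for any constant $C\ge1$ & $O^*((2-\varepsilon)^n)$ with $\varepsilon=\Omega(1/C)$\\
$\log n\le d\le\sqrt n/\log^2 n$ & $O^*(2^{n-\Omega(n\log n/d)})$\\
\hline
\end{tabular}
\end{center}
We do not obtain a constant base below $2$ in unrestricted dimension. That form of the question of~\cite{AKP} remains open.

\paragraph{Overview of our approach.}
Call a cluster of an optimal partition \emph{small} if it has at most $\sqrt n$ points. There are few other clusters, and the method of~\cite{IKI} handles them. The task is to assemble the small ones.

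Tan~\cite{Tan} confines almost all small clusters to cells of a grid. In high dimension we cannot expect this, because a cluster may be as wide as the whole input. We use a much weaker property. Any center can be moved to a new location at a bounded price, so no location attracts many points away from their centers. Trying a random location shows that, from any viewpoint, the angle between a typical point and its center has cosine $\Omega(\rho)$, where $\rho$ is of order $\sqrt{\log n/d}$.

From the geometric median, the directions to the points cancel overall but not inside the clusters. Hence some cone contains more than its share of some clusters and less than its share of others. Sort the clusters by this share. Then every prefix of the order is correlated with a ball or a cone, and only $2^{n-\Omega(\rho^2n)}$ subsets of $P$ have such a correlation. We run dynamic programming on these subsets alone. For $d$ much smaller than $\log n$, the same exchange argument yields a sphere that separates few points from their centers, and we recurse instead.

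Several ingredients have precedents. The exchange argument extends the merge-and-split argument of~\cite{Tan} and is the single swap of local search~\cite{Kanungo}. The distinction between small and large clusters is also in~\cite{Tan}. The random location comes from covering a sphere by random caps~\cite{Wyner}. Nederlof~\cite{Nederlof} used the freedom in ordering the parts of a solution to avoid most of the middle layer of the subset lattice, when there are linearly many parts. Our separator uses the stereographic method of Miller, Teng, Thurston, and Vavasis~\cite{MTTV} with a random hyperplane as in~\cite{GW}.

\section{Preliminaries}

We write $\log$ for the binary logarithm and set $s=\sqrt n$ throughout. We assume that $n$ exceeds a suitable absolute constant, since smaller instances can be solved by exhaustive search.

For a nonempty set $C\subseteq P$, let $\mu(C)$ be its mean and let $\cost(C)=\sum_{x\in C}\|x-\mu(C)\|^2$. For every $z\in\R^d$,
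\begin{equation}\label{eq:mean}
\sum_{x\in C}\|x-z\|^2=\cost(C)+|C|\,\|z-\mu(C)\|^2 .
\end{equation}
For $X\subseteq P$, let $\opt_j(X)$ be the least total cost of a partition of $X$ into at most $j$ clusters. Thus $\opt_j(\emptyset)=0$, and $\opt_0(X)=\infty$ for $X\neq\emptyset$. By~\eqref{eq:mean}, splitting a cluster never raises the cost, so it is enough to find a partition attaining $\opt_k(P)$. A partition of $X$ into $j$ clusters is \emph{optimal} if its cost is $\opt_j(X)$. A cluster is \emph{small} if it has at most $s$ points and \emph{large} otherwise. A partition has fewer than $s$ large clusters.

The \emph{sign vector} of polynomials $f_1,\dots,f_m$ at a point records which of them are negative, zero, and positive there.

\begin{lemma}\label{lem:signs}
Given $m\ge 2$ rational polynomials of degree at most $4$ in $\ell$ variables, all their sign vectors on $\R^\ell$ can be listed in time $m^{O(\ell)}$ times a polynomial in the input length. For affine polynomials this takes polynomial space.
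\end{lemma}
\begin{proof}
The first statement is due to Renegar~\cite{Renegar}. For the second, fix the signs one at a time in a depth-first search, and discard infeasible prefixes by linear programming. At each depth there are at most $(2m+1)^\ell$ feasible prefixes, since they correspond to faces of a hyperplane arrangement.
\end{proof}

The next lemma is the algorithm of~\cite{IKI}, linearized as in~\cite{Tan}.

\begin{lemma}\label{lem:few}
For $X\subseteq P$ and $j\le s$, a partition attaining $\opt_j(X)$ can be found in $O^*(n^{O(sd)})$ time and polynomial space.
\end{lemma}
\begin{proof}
Introduce variables $z_a\in\R^d$ and $w_a\in\R$ for $1\le a\le j$. Give each $x\in X$ the least label $a$ that minimizes $w_a-2\langle z_a,x\rangle$. The labeling depends only on the signs of at most $nj^2$ affine functions in $(d+1)j$ variables. List all these labelings by Lemma~\ref{lem:signs} and keep the cheapest. An optimal one occurs when the $z_a$ are optimal centers and $w_a=\|z_a\|^2$.
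\end{proof}

A \emph{ball range} of $X\subseteq P$ is a set $\{x\in X:\|x-o\|<r\}$. A \emph{cone range} of $X$ is a set
\[
\{x\in X:\langle g,x-o\rangle>t\,\|x-o\|\}.
\]
Here $o,g\in\R^d$ and $r,t\ge0$. A \emph{range} is a set of either kind. Note that $X$ is a ball range of itself.

\begin{lemma}\label{lem:ranges}
There are $n^{O(d)}$ ranges of $X$, and they can be listed in $O^*(n^{O(d)})$ time. The ball ranges can be listed in this time and polynomial space.
\end{lemma}
\begin{proof}
Ball ranges are determined by the signs of $\|x\|^2-2\langle o,x\rangle+w$, which are affine in $(o,w)$. A point $x$ lies in a cone range exactly when both $\langle g,x-o\rangle$ and $\langle g,x-o\rangle^2-t^2\|x-o\|^2$ are positive. These have degree at most $4$ in $(o,g,t)$. Apply Lemma~\ref{lem:signs}. The number of sign vectors there is $m^{O(\ell)}$, regardless of the coefficients~\cite{Renegar}.
\end{proof}

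For small subinstances we use the following result.

\begin{lemma}[Tan~\cite{Tan}]\label{lem:brute}
For a set $X$ of $m$ rational points and any $j$, a partition attaining $\opt_j(X)$ can be found in $O^*(2^{3m+O(\log^2m)})$ time and polynomial space.
\end{lemma}

Finally, we need a standard estimate for spherical caps.

\begin{lemma}\label{lem:cap}
Let $d\ge16$ and $1/\sqrt d\le\alpha\le1/4$. If $u\in\R^d$ is a unit vector and $v$ is a uniformly random unit vector, then $\Pr[\langle u,v\rangle\ge\alpha]\ge\frac13e^{-4\alpha^2d}$.
\end{lemma}
\begin{proof}
The density of $\langle u,v\rangle$ on $[-1,1]$ is $\kappa(1-t^2)^{(d-3)/2}$ for a normalizing constant $\kappa$. Since $1-t^2\le e^{-t^2}$, we have $\kappa\ge\sqrt{(d-3)/(2\pi)}\ge\sqrt d/3$. On $[\alpha,2\alpha]$ the density is therefore at least $\frac{\sqrt d}{3}(1-4\alpha^2)^{d/2}\ge\frac{\sqrt d}{3}e^{-4\alpha^2d}$. This interval has length at least $1/\sqrt d$.
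\end{proof}

\section{The Algorithm}

We first prove the exchange inequality on which everything rests. Sections~\ref{sec:cone} and~\ref{sec:order} turn it into a dynamic program for $d\ge\log n$. Section~\ref{sec:low} turns it into a recursive procedure for $d\le\log n$.

\subsection{Moving One Center}\label{sec:move}

Fix an optimal partition of a set $X\subseteq P$, and let $Q$ be the union of its small clusters. Write $\mu_x$ for the mean of the cluster containing $x$, and define
\[
\gain_z(x)=\max\{0,\ \|x-\mu_x\|^2-\|x-z\|^2\}.
\]
Suppose that there are at least two small clusters. Let $A$ and $B$ be two small clusters whose means are closest, and let $\Delta=\|\mu(A)-\mu(B)\|$. By this choice, an open ball of radius $\Delta/2$ contains the mean of at most one small cluster.

\begin{lemma}\label{lem:exchange}
We have $\Delta>0$, and for every $z\in\R^d$,
\[
\sum_{x\in X\setminus(A\cup B)}\gain_z(x)\le s\Delta^2 .
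\]
\end{lemma}
\begin{proof}
Suppose that $\Delta=0$. The points are distinct, so some $x\in A\cup B$ differs from the common mean. Replacing $A$ and $B$ by $\{x\}$ and $(A\cup B)\setminus\{x\}$ lowers the cost, a contradiction.

For the inequality, reassign the points of $B$ to the center $\mu(A)$. By~\eqref{eq:mean}, the cost grows by $|B|\Delta^2\le s\Delta^2$. Move the freed center to $z$, and assign to it every point outside $A\cup B$ with positive gain. The cost drops by the sum in the statement. The number of centers has not grown, so by optimality the drop cannot exceed the increase.
\end{proof}

\subsection{Finding a Cone That Cuts the Clusters Unevenly}\label{sec:cone}

In this subsection and the next, $X=P$, the fixed optimal partition has $k$ clusters, and
\[
\log n\le d\le\sqrt n/\log^2n,\qquad \rho=\sqrt{\frac{\ln n}{32d}} .
\]
Since $n$ is large, $d\ge16$ and $n^{-1/4}\le1/\sqrt d\le\rho\le1/4$. Lemma~\ref{lem:cap} with $\alpha=\rho$ gives a probability of at least $p=\frac13n^{-1/8}$.

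\begin{lemma}\label{lem:angle}
Suppose that there are at least two small clusters. For every $o\in\R^d$, all but at most $120\,n^{5/8}$ points $x\in Q$ satisfy
\[
\langle x-o,\ \mu_x-o\rangle\ge\frac{\rho}{2}\,\|x-o\|\,\|\mu_x-o\| .
\]
\end{lemma}
\begin{proof}
Translate so that $o=0$. Discard $A$, $B$, and the small cluster whose mean has norm less than $\Delta/2$, if there is one. This removes at most $3s$ points. Call a remaining point of $Q$ \emph{bad} if it violates the inequality. For a bad point $x$, put $w_x=\rho\|x\|$. Then $\|\mu_x\|\ge\Delta/2$ and
\begin{equation}\label{eq:bad}
\|x-\mu_x\|^2\ge\|x\|^2-w_x\|\mu_x\|+\|\mu_x\|^2 .
\end{equation}

If $w_x\le\Delta/4$, then~\eqref{eq:bad} gives $\gain_0(x)\ge\|\mu_x\|^2/2\ge\Delta^2/8$. By Lemma~\ref{lem:exchange}, there are at most $8s$ such bad points.

For $i\ge0$, let $R=2^i\Delta/4$, and let $N_i$ be the number of bad points with $R<w_x\le2R$. Choose $z=Rv$ for a uniformly random unit vector $v$. Each of these points satisfies $\langle x,v\rangle\ge w_x$ with probability at least $p$, and in that case
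\[
\|x-z\|^2\le\|x\|^2-2Rw_x+R^2 .
\]
The right side of~\eqref{eq:bad} is at least $\|x\|^2-w_x^2/4$. Hence, in that case,
\[
\gain_z(x)\ge2Rw_x-R^2-\frac{w_x^2}{4}\ge\frac34R^2 ,
\]
since the middle expression increases with $w_x$ on $[R,2R]$. Taking expectations in Lemma~\ref{lem:exchange} gives $N_i\cdot p\cdot\frac34R^2\le s\Delta^2$, that is, $N_i\le\frac{64s}{3p}4^{-i}$. So $\sum_iN_i\le29s/p$. The total number of exceptions is at most $11s+29s/p\le40s/p=120\,n^{5/8}$.
\end{proof}

We now measure how unevenly a function is spread over the small clusters. For $f\colon P\to\R$, let $\bar f$ be the average of $f$ on $Q$, and set
\[
D(f)=\sum_{C\text{ small}}\ \Bigl|\sum_{x\in C}\bigl(f(x)-\bar f\bigr)\Bigr| .
\]
This is a seminorm. For $H\subseteq P$, we write $D(H)$ for its value on the indicator function $1_H$.

\begin{lemma}\label{lem:cone}
If $|Q|\ge0.4n$, then some nonempty cone range $H$ of $P$ satisfies
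\[
D(H)>\frac{\rho}{25}\sqrt{n|H|}.
\]
\end{lemma}
\begin{proof}
Let $o^*$ minimize $\sum_{x\in Q}\|x-o^*\|$. By first-order optimality, the unit vectors from $o^*$ to the points of $Q\setminus\{o^*\}$ have a sum of norm at most $1$. Hence we can pick a point $o$ near $o^*$, neither an input point nor a cluster mean, such that the unit vectors $u_x=(x-o)/\|x-o\|$ satisfy $\|\sum_{x\in Q}u_x\|\le3$. Let $\bar u$ be the average of $u_x$ over $Q$.

For a small cluster $C$, the norm of $\sum_{x\in C}u_x$ is at least its inner product with the unit vector from $o$ to $\mu(C)$. A point that satisfies Lemma~\ref{lem:angle} contributes at least $\rho/2$ to this inner product, and any other point at least $-1$. Therefore
\[
\sum_{C\text{ small}}\Bigl\|\sum_{x\in C}(u_x-\bar u)\Bigr\|
\ \ge\ \frac\rho2|Q|-240\,n^{5/8}-3\ \ge\ 0.19\,\rho n ,
\]
where the last step uses $\rho n\ge n^{3/4}$.

Let $g$ be a standard Gaussian vector in $\R^d$, and let $f_g(x)=\langle g,u_x\rangle$ for $x\in P$. Since $\E|\langle g,y\rangle|=\sqrt{2/\pi}\,\|y\|$ for every vector $y$,
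\begin{equation}\label{eq:lower}
\E\,D(f_g)\ge0.15\,\rho n .
\end{equation}

For $t\ge0$, the set $H_{g,t}=\{x\in P:f_g(x)>t\}$ is a cone range, and $\E|H_{g,t}|\le ne^{-t^2/2}$. Moreover,
\[
f_g=\int_0^\infty\bigl(1_{H_{g,t}}-1_{H_{-g,t}}\bigr)\,dt .
\]
Suppose that every cone range has $D(H)\le\frac{\rho}{25}\sqrt{n|H|}$. The triangle inequality, the symmetry of $g$, and Jensen's inequality give
\[
\E\,D(f_g)\le2\int_0^\infty\E\,D(H_{g,t})\,dt
\le\frac{2\rho n}{25}\int_0^\infty e^{-t^2/4}\,dt
=\frac{2\sqrt\pi}{25}\,\rho n<0.15\,\rho n .
\]
This contradicts~\eqref{eq:lower}. A range that satisfies the strict inequality is nonempty, since $D(\emptyset)=0$.
\end{proof}

A cluster containing about half of the input needs separate treatment. The next lemma shows that such a cluster is nearly captured by a ball.

\begin{lemma}\label{lem:core}
Suppose that there are at least two small clusters. For every large cluster $G$, some ball range $H$ of $P$ satisfies $|H\cap Q|\le11s$ and $|G\setminus H|=O(sd)$.
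\end{lemma}
\begin{proof}
Translate so that $\mu(G)=0$, and let $H=\{x\in P:\|x\|<\Delta/8\}$. Discard at most three small clusters as in the proof of Lemma~\ref{lem:angle}. Each remaining $x\in H\cap Q$ has $\|x-\mu_x\|\ge3\Delta/8$, and so $\gain_0(x)\ge\Delta^2/8$. By Lemma~\ref{lem:exchange}, there are at most $8s$ such points.

Now let $R=\Delta/(8\sqrt d)$ and $z=Rv$ for a uniformly random unit vector $v$. By Lemma~\ref{lem:cap} with $\alpha=1/\sqrt d$, each $x\in G\setminus H$ satisfies $\langle x,v\rangle\ge R$ with probability at least $e^{-4}/3$. In that case $\gain_z(x)=2R\langle x,v\rangle-R^2\ge R^2$. Taking expectations in Lemma~\ref{lem:exchange} gives $|G\setminus H|\le192e^4sd$.
\end{proof}

\subsection{Ordering the Clusters}\label{sec:order}

A set $Z\subseteq P$ is \emph{$\gamma$-biased} if some nonempty range $H$ of $P$ satisfies
\[
\Bigl|\,|Z\cap H|-\frac{|H|}{2}\Bigr|\ge\gamma\sqrt{n|H|}.
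\]
Taking $H=P$ shows that every set whose size differs from $n/2$ by at least $\gamma n$ is $\gamma$-biased. Let $\tau=\rho/2000$. We say \emph{biased} for $\tau$-biased, and \emph{strongly biased} for $\frac1{10}$-biased. These notions depend only on the input, not on the optimal partition.

\begin{lemma}\label{lem:chain}
There is a chain $Z_0\subset Z_1\subset\dots\subset Z_\ell$ of biased subsets of $P$ such that
\begin{enumerate}
\item $Z_0$ and $P\setminus Z_\ell$ are unions of large clusters, possibly empty;
\item each $Z_i\setminus Z_{i-1}$ is a small cluster;
\item $Z_0$ and $Z_\ell$ are strongly biased.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=P\setminus Q$ be the union of the large clusters. In the first two cases below, we show that every superset of $Y$ is strongly biased. We can then take $Z_0=Y$ and add the small clusters in any order.

\emph{Case 1: $|Y|\ge0.6n$.} Use the range $H=P$.

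\emph{Case 2: $|Y|<0.6n$, and some cluster $G$ has more than $0.4n$ points.} There are at least two small clusters, since $|Q|>0.4n$. Take $H$ from Lemma~\ref{lem:core}. As $sd\le n/\log^2n$, we have $|H|\ge0.36n$. Every $Z\supseteq Y$ then satisfies
\[
|Z\cap H|-\frac{|H|}2\ge\frac{|H|}2-11s\ge\frac{|H|}6\ge\frac1{10}\sqrt{n|H|}.
\]

\emph{Case 3: $|Y|<0.6n$, and every cluster has at most $0.4n$ points.} Add large clusters to a set $Y_1$ in order of decreasing size, until $|Y_1|\ge0.2n$ or none is left. Let $Y_2=Y\setminus Y_1$. Both $Y_1$ and $Y_2$ have at most $0.4n$ points. Hence $Z_0=Y_1$ and $Z_\ell=P\setminus Y_2$ are strongly biased. It remains to order the small clusters.

Take $H$ from Lemma~\ref{lem:cone}. Let $h=|Q\cap H|/|Q|$, and for $W\subseteq Q$ define the \emph{excess} $e(W)=|W\cap H|-h|W|$. For $Z=Y_1\cup W$,
\begin{equation}\label{eq:split}
|Z\cap H|-\frac{|H|}2=\beta+h\Bigl(|Z|-\frac n2\Bigr)+e(W),
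\end{equation}
where $\beta=|Y_1\cap H|+h(n/2-|Y_1|)-|H|/2$ does not depend on $W$.

Assume first that $\beta\ge0$. Order the small clusters by decreasing value of $|C\cap H|/|C|$. Let $W$ be the union of a prefix, and let $Z=Y_1\cup W$. If $\bigl||Z|-n/2\bigr|\ge\tau n$, then $Z$ is biased. Otherwise, both $W$ and $Q\setminus W$ have at least $0.1n-\tau n\ge0.09n$ points.

As the prefix varies, the points $(|W|,e(W))$ lie on the graph of a concave function on $[0,|Q|]$. This function vanishes at both ends. Its maximum is the sum of the positive excesses of the clusters, which is $D(H)/2$. By concavity,
\[
e(W)\ge\frac{\min\{|W|,|Q\setminus W|\}}{|Q|}\cdot\frac{D(H)}2
\ge\frac{0.09\,\rho}{50}\sqrt{n|H|}=3.6\,\tau\sqrt{n|H|}.
\]
Also $h\le2.5|H|/n\le2.5\sqrt{|H|/n}$, so the middle term of~\eqref{eq:split} has absolute value at most $2.5\,\tau\sqrt{n|H|}$. The right side of~\eqref{eq:split} is thus at least $\tau\sqrt{n|H|}$, and $Z$ is biased.

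If $\beta<0$, use the reverse order. Its prefixes are the complements in $Q$ of the prefixes above, and $e(Q\setminus W)=-e(W)$. The same estimates bound the right side of~\eqref{eq:split} from above by $-\tau\sqrt{n|H|}$.
\end{proof}

\paragraph{The dynamic program.}
List the biased sets and store them in a dictionary, marking those that are strongly biased. Process them in order of increasing size. For a biased set $Z$ and $0\le j\le k$, let $T(Z,j)$ be the least of the following values, or $\infty$ if there is none:
\begin{itemize}
\item $\opt_j(Z)$, if $Z$ is strongly biased and $j\le s$;
\item $T(Z\setminus C,j-1)+\cost(C)$, if $j\ge1$, for each $C\subseteq Z$ with $1\le|C|\le s$ such that $Z\setminus C$ is biased.
\end{itemize}
Return the minimum of
\begin{equation}\label{eq:answer}
T(Z,k-q)+\opt_q(P\setminus Z)
\end{equation}
over all strongly biased $Z$ and all integers $0\le q\le\min\{k,s\}$. Every value $\opt$ here is computed by Lemma~\ref{lem:few}, and a partition is stored with each finite value.

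\subsection{Separating the Clusters in Low Dimension}\label{sec:low}

Now let $d\le\log n$, and set
\[
\eta=n^{-1/(8(d+2))}\ge n^{-1/24}.
\]
If $\eta>1/200$, the procedure of this subsection simply applies Lemma~\ref{lem:brute}. So assume that $\eta\le1/200$. The values $s$ and $\eta$ stay fixed during the recursion.

\begin{lemma}\label{lem:separator}
Let $X\subseteq P$ have $m>\sqrt\eta\,n$ points. Fix an optimal partition of $X$ whose small clusters have union $Q$, and suppose that $|Q|>\sqrt\eta\,m$. Then there are a ball range $H$ of $X$ and a union of clusters $Z$ such that
\[
|Z\mathbin{\triangle}H|\le100\,\eta m
\qquad\text{and}\qquad
\min\{|Z|,|X\setminus Z|\}\ge\sqrt\eta\,m/80 .
\]
\end{lemma}
\begin{proof}
Take a smallest closed ball that contains $\mu_x$ for at least half of the points $x\in Q$. Since $|Q|>\eta n>2s$, it contains the means of two small clusters, so its radius is at least $\Delta/2>0$. Translate and scale so that it is the unit ball. Then $\Delta\le2$.

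We first bound the number of \emph{distant} points, namely those $x\in X$ with
\[
\|x-\mu_x\|>\eta\max\{1,\|x\|\}.
\]
For $i\ge0$, consider the distant points with $2^i\le\max\{1,\|x\|\}<2^{i+1}$. By the usual volume argument, they are covered by at most $(9/\eta)^d$ balls of radius $\eta2^i/2$. If $z$ is the center of one of these balls, each such point in it has $\gain_z(x)\ge\frac34\eta^24^i$. By Lemma~\ref{lem:exchange}, the ball contains at most $\frac{16}3s\eta^{-2}4^{-i}$ of them outside $A\cup B$. Summing over $i$, the number of distant points is at most
\[
2s+8s\eta^{-2}(9/\eta)^d\le s(9/\eta)^{d+2}\le s\,\eta^{-2(d+2)}=n^{3/4}\le\eta m .
\]

Next, map $\R^d$ to the unit sphere of $\R^{d+1}$ by stereographic projection:
\[
\sigma(a)=\frac{(2a,\ \|a\|^2-1)}{\|a\|^2+1},
\qquad
\|\sigma(a)-\sigma(b)\|=\frac{2\|a-b\|}{\sqrt{(1+\|a\|^2)(1+\|b\|^2)}} .
\]
Choose a uniformly random hyperplane through the origin of $\R^{d+1}$. Almost surely, the preimage of one of its open sides is an open ball $K\subseteq\R^d$. The hyperplane separates two unit vectors at angle $\theta$ with probability $\theta/\pi$. This probability lies between $1/\pi$ and $1/2$ times their distance. Put
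\[
H=X\cap K,\qquad Z=\{x\in X:\mu_x\in K\}.
\]
A point that is not distant is separated from its mean with probability at most $\eta$. So $\E|Z\mathbin{\triangle}H|\le2\eta m$, and the first claimed inequality fails with probability at most $1/50$.

For the second inequality, let $a=\mu_x$ with $x\in Q$ and $\|a\|\le1$. By minimality of the unit ball, at least half of the points $y\in Q$ have $\|a-\mu_y\|\ge1$. For such a point, $b=\mu_y$ satisfies $\|b\|\le2\|a-b\|$ and hence $1+\|b\|^2\le5\|a-b\|^2$. Thus $K$ separates $a$ from $b$ with probability at least $2/(\pi\sqrt{10})>1/5$.

It follows that the expected number of ordered pairs in $Q$ with separated means is at least $|Q|^2/20$. The number of these pairs is at most $2|Q|w$, where $w=\min\{|Q\cap Z|,|Q\setminus Z|\}$. So $\E w\ge|Q|/40$. Since $w\le|Q|/2$, we have $w\ge|Q|/80$ with probability at least $1/40$. As $1/40>1/50$, some choice of $K$ satisfies both inequalities.
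\end{proof}

\paragraph{The recursive procedure.}
The input is a set $X\subseteq P$ of $m$ points and a number $j\le k$ of clusters. If $m\le\sqrt\eta\,n$, apply Lemma~\ref{lem:brute}. Otherwise, return the cheapest partition found in the following two steps.
\begin{enumerate}
\item For each $Q\subseteq X$ with $|Q|\le\sqrt\eta\,m$ and each integer $0\le q\le\min\{j,s\}$, compute $\opt_{j-q}(Q)$ by Lemma~\ref{lem:brute} and $\opt_q(X\setminus Q)$ by Lemma~\ref{lem:few}. Join the two partitions.
\item For each ball range $H$ of $X$ and each $F\subseteq X$ with $|F|\le100\eta m$, let $Z=H\mathbin{\triangle}F$. If both $Z$ and $X\setminus Z$ have at most $(1-\sqrt\eta/80)m$ points, then for each $0\le q\le j$ recurse on $(Z,q)$ and $(X\setminus Z,j-q)$. Join the two partitions.
\end{enumerate}

\section{Analysis of the Algorithm}

\subsection{Correctness}

Consider the dynamic program. By induction, each finite $T(Z,j)$ is the cost of a partition of $Z$ into at most $j$ clusters. Hence no value of~\eqref{eq:answer} is below $\opt_k(P)$.

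Conversely, take the chain of Lemma~\ref{lem:chain}. Let $q_0$ and $q_1$ be the numbers of clusters in $Z_0$ and $P\setminus Z_\ell$. Both are less than $s$, and $q_0+\ell+q_1=k$. The first rule gives $T(Z_0,q_0)\le\opt_{q_0}(Z_0)$. The second gives
\[
T(Z_i,q_0+i)\le T(Z_{i-1},q_0+i-1)+\cost(Z_i\setminus Z_{i-1})
\qquad(1\le i\le\ell).
\]
Therefore~\eqref{eq:answer} is at most $\opt_k(P)$ for $Z=Z_\ell$ and $q=q_1$.

The recursive procedure also produces only feasible partitions. We show by induction on $|X|$ that it finds an optimal one. The base case is Lemma~\ref{lem:brute}. Otherwise, fix a partition attaining $\opt_j(X)$. If its small clusters hold at most $\sqrt\eta\,m$ points, Step~1 tries their union together with the correct number of large clusters. If they hold more, Step~2 tries the set $Z$ of Lemma~\ref{lem:separator} together with its correct number of clusters. Either way, $X$ is divided into two unions of clusters and both are solved optimally. The result costs at most $\opt_j(X)$.

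\subsection{Running Time and Space}

Every cost that we compare is the cost of a partition of a subset of $P$. It is a rational number of polynomial bit length, so all arithmetic is absorbed by $O^*$.

\paragraph{The dynamic program.}
Fix a nonempty range $H$. By Hoeffding's inequality, at most $2e^{-2\gamma^2n}2^n$ sets are $\gamma$-biased through $H$. They can be generated with polynomial overhead, by choosing a subset of $H$ of a permitted size and an arbitrary subset of $P\setminus H$. By Lemma~\ref{lem:ranges}, all $\gamma$-biased sets can thus be listed in time $O^*(n^{O(d)}e^{-2\gamma^2n}2^n)$.

Each biased set requires $n^{O(s)}$ dictionary lookups. Lemma~\ref{lem:few} is invoked only for strongly biased sets and their complements. The total time is
\[
O^*\Bigl(n^{O(s+d)}\,e^{-2\tau^2n}\,2^n+n^{O(sd)}\,e^{-n/50}\,2^n\Bigr).
\]
By the choice of $\tau$,
\[
e^{-2\tau^2n}=2^{-n\log n/(6.4\cdot10^7\,d)}.
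\]
Since $d\le\sqrt n/\log^2n$, we have $(s+d)\log n=o(n\log n/d)$ and $sd\log n=o(n)$. So for $\log n\le d\le\sqrt n/\log^2n$, the time is
\begin{equation}\label{eq:high}
O^*\bigl(2^{(1-c_1\log n/d)\,n}\bigr),\qquad c_1=10^{-8}.
\end{equation}
We have not tried to optimize this constant.

\paragraph{The recursive procedure.}
Let $\eta\le1/200$. A call on $m$ points makes at most $n^{O(d)}2^{O(\eta\log(1/\eta)m)}$ recursive calls. Along a branch, the number of points shrinks by a factor of $1-\sqrt\eta/80$ at each step. So the depth is $O(\log n/\sqrt\eta)$, and the sizes along the branch add up to $O(n/\sqrt\eta)$. Step~1 and the base case take time $O^*(n^{O(sd)}2^{O(\sqrt\eta\log(1/\eta)n)})$ per call. The whole procedure therefore runs in time $O^*(2^{L})$, where
\[
L=O\Bigl(\sqrt\eta\log(1/\eta)\,n+\frac{d\log^2n}{\sqrt\eta}+sd\log n\Bigr)=O(\eta^{1/3}n).
\]
The last step uses $d\le\log n$ and $\eta\ge n^{-1/24}$. If $\eta>1/200$, the same bound follows from Lemma~\ref{lem:brute}. Since $d+2\le3d$, there is an absolute constant $C_1\ge2$ such that, for all $d\le\log n$, the time is
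\begin{equation}\label{eq:low}
O^*\bigl(2^{C_1n^{1-1/(72d)}}\bigr).
\end{equation}

\paragraph{Total running time.}
Put $y=\log n/d$, $y_0=144\log C_1$, and $c=c_1/(2y_0)$. The exponent promised by Theorem~\ref{thm:main} is $n^{1-c/d}=2^{-cy}n$, which is at least $(1-cy)n$. There are three cases.
\begin{itemize}
\item If $y\le1$, run the dynamic program. By~\eqref{eq:high}, the exponent is $(1-c_1y)n\le(1-cy)n$.
\item If $1<y<y_0$, append zero coordinates until the dimension is $\lceil\log n\rceil$, and run the dynamic program. The exponent is at most $(1-c_1/2)n\le(1-cy)n$.
\item If $y\ge y_0$, run the recursive procedure. By~\eqref{eq:low}, the exponent is $C_12^{-y/72}n\le2^{-y/144}n\le2^{-cy}n$.
\end{itemize}

\paragraph{Space usage.}
If $d\le c\log n$, then $y\ge1/c\ge y_0$, and only the recursive procedure is used. Its depth is at most $n$. Each call generates its subsets and ball ranges one after another and remembers only the best partition so far. The subroutines that it takes from Lemmas~\ref{lem:few}, \ref{lem:ranges}, and~\ref{lem:brute} run in polynomial space. This completes the proof of Theorem~\ref{thm:main}.\qed

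\section{Conclusion}

Continuous Euclidean $k$-means can be solved exactly in time $O^*(2^{n^{1-c/d}})$ for all $k$ and all $d\le\sqrt n/\log^2n$. In particular, the base of the exponential is below $2$ throughout logarithmic dimension. The improvement does not need the clusters to be local. A weak correlation between the position of a point and the position of its center is enough, and optimality forces such a correlation.

Two limits remain. First, our saving in the exponent is of order $n\log n/d$, which is sublinear once $d=\omega(\log n)$. It would be interesting to obtain a linear saving in polylogarithmic dimension. Second, for $d$ beyond about $\sqrt n$, the cost of enumerating a single cluster can exceed our saving.

An $O^*((2-\varepsilon)^n)$ algorithm for all $k$ and $d$ would have consequences outside clustering. By the reduction of~\cite{AKP}, it would compute the chromatic number of regular graphs within the same time bound.

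\end{document}
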